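\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}^{d-1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\inj}[1]{\lVert #1\rVert_{\mathrm{inj}}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Failure of the Khintchine inequality for tensors of logarithmic order]{Maximal failure of the noncommutative Khintchine inequality for tensors of logarithmic order}
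\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The noncommutative Khintchine inequality determines the norm of any centered Gaussian $d\times d$ matrix from the variances of its rows and columns, up to a factor $\sqrt{\log d}$. For Gaussian tensors of order $p$ with independent entries, the analogous fiber parameter $\sigma_1$ determines the injective norm up to a factor polynomial in $p$ and $\log d$. We show that for correlated entries this principle fails by the largest possible power of $d$, as soon as $p$ exceeds a constant multiple of $\log d$. Once $p$ exceeds a fixed power of $\log d$, we find the exact order of the worst case among real or complex symmetric tensors. It is $\sqrt{d\log p}\,\sigma_1$, so the elementary net and moment bounds cannot be improved by knowing $\sigma_1$. It follows that the loss in any tensor Khintchine inequality, and the constant in an inequality conjectured by Lata\l a, must grow exponentially with the order. The proof rests on a deterministic construction: a polynomial map of degree $O(\log d)$ that rounds points of the sphere to exponentially many maxima of a spin glass, while its Jacobian stays close to a matrix of rank two everywhere.
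\end{abstract}

\maketitle

\vspace*{0.05in}

\noindent\emph{Keywords and phrases:} Injective norm, Random tensors, Noncommutative Khintchine inequality, Correlated entries, Spherical spin glass, Lagrange inversion

\tableofcontents

\section{Introduction}

This work asks whether the injective norm of a Gaussian tensor can be read off from its variances, as the operator norm of a Gaussian matrix can. For matrices, the noncommutative Khintchine inequality \cite{LPP91} does this for every covariance structure. For tensors, such a result is available when the entries are independent \cite{Boe24,DW26}, and the search for a version with correlated entries is a central problem of the subject \cite{Lat06,BGJLR24,Ade25,Luc25}. At the other extreme, the moment method of Dartois and McKenna \cite{DM26} applies to every covariance, but uses only the largest variance of a single projection. One expects it to be very wasteful for strongly correlated tensors.

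We prove that, from polylogarithmic order on, this bound is optimal even among tensors whose fiber variances are as small as they can be. We first define the quantities involved, and then state the results and discuss their context.

\subsection{Problem set-up and models}

Let $\K\in\{\R,\C\}$ and $d,p\ge2$. We identify $T\in(\K^d)^{\otimes p}$ with the multilinear form $T(x_1,\ldots,x_p)=\sum T_{i_1,\ldots,i_p}(x_1)_{i_1}\cdots(x_p)_{i_p}$. Its injective norm is
\[
\inj{T}:=\max_{\|x_1\|=\cdots=\|x_p\|=1}|T(x_1,\ldots,x_p)|,\qquad x_j\in\K^d .
\]

\begin{definition}
A \emph{Gaussian tensor} over $\K$ is a finite sum $T=\sum_k g_kT_k$, where the $T_k\in(\K^d)^{\otimes p}$ are deterministic and the $g_k$ are independent standard Gaussian variables in $\K$. It is \emph{symmetric} if all the $T_k$ are. Its \emph{weak variance} and its \emph{fiber variance} are
\begin{align*}
\sigma_0(T)^2&:=\max_{x_1,\ldots,x_p}\E|T(x_1,\ldots,x_p)|^2,\\
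\sigma_1(T)^2&:=\max_{1\le j\le p}\ \max_{x_1,\ldots,x_p}\E\|T(x_1,\ldots,x_{j-1},\,\cdot\,,x_{j+1},\ldots,x_p)\|^2,
\end{align*}
where the $x_i$ range over unit vectors of $\K^d$. The \emph{Khintchine constant} is
\[
K_\K(p,d):=\sup_{T}\frac{\E\inj{T}}{\sigma_1(T)},
\]
the supremum being over nonzero Gaussian tensors in $(\K^d)^{\otimes p}$. Restricting it to symmetric tensors defines $K^{\sym}_\K(p,d)$.
\end{definition}

One always has $\sigma_0\le\sigma_1\le\sqrt d\,\sigma_0$ and $\E\inj{T}\ge c\,\sigma_1$. Thus $K_\K(p,d)$ measures how well $\sigma_1$ predicts the norm.

\begin{example}
In the familiar models the prediction is good.
\begin{itemize}
\item For $p=2$, $\sigma_1^2$ is the larger of $\|\sum_kT_kT_k^*\|$ and $\|\sum_kT_k^*T_k\|$. The noncommutative Khintchine inequality says that $K_\K(2,d)\le C\sqrt{\log d}$, and diagonal matrices show that this is sharp.
\item For i.i.d.\ standard entries, $\sigma_0=1$, $\sigma_1=\sqrt d$ and $\E\inj{T}\le C\sqrt{p\log p}\,\sigma_1$. See \cite{DM26} for precise constants.
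\item For independent real entries with arbitrary variances, a theorem of Boedihardjo \cite{Boe24} gives $\E\inj{T}\le Cp^3(\log d)^2\sigma_1$.
\end{itemize}
\end{example}

\subsection{Results}

These examples suggest that $K_\K(p,d)$ should be bounded by a polynomial in $p$ and $\log d$. It is not.

\begin{theorem}\label{thm:main}
\textbf{(Summary of the main theorems)} There are universal constants $c,C>0$ such that the following hold for all $d,p\ge2$.
\begin{enumerate}
\item[a.] $K^{\sym}_\R(p,d)\ge c\min(\sqrt d,\,e^{cp})$.
\item[b.] If $p\ge C(\log d)^3$, then for both $\K=\R$ and $\K=\C$,
\[
c\sqrt{d\log p}\le K^{\sym}_\K(p,d)\le C\sqrt{d\log p}.
\]
\item[c.] If $p\ge C\log d$, then
\[
c\sqrt{\frac{dp}{\log(dp)}}\le K_\R(p,d)\le C\sqrt{dp\log p}.
\]
\end{enumerate}
\end{theorem}

The upper bounds are elementary, and they hold with $\sigma_0$ in place of $\sigma_1$. The content of the theorem is in the lower bounds (Theorems \ref{thm:symmetric} and \ref{thm:asymmetric}). We know of no earlier example in which the ratio is superpolynomial in $p$ and $\log d$. We deduce an exponential lower bound on the constant in Lata\l a's conjecture (Corollary \ref{cor:latala}). We also obtain a Gaussian tensor on which low-degree algorithms miss the injective norm by a factor $d^{1/2-o(1)}$ (Section \ref{sec:algorithms}).

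These results concern growing order. They do not decide whether $K_\R(p,d)$ is polylogarithmic in $d$ for each \emph{fixed} $p$. In particular, Lata\l a's conjecture with an unspecified constant and the type-2 conjecture of \cite{BGJLR24,Luc25} remain open; see Appendix \ref{app:comparison}.

The idea of the proof is geometric. A symmetric Gaussian tensor can be written as $T(x,\ldots,x)=g\cdot P(x)$, where $P$ is a homogeneous polynomial map. Then $\E\inj T$ measures the size of the image of the sphere under $P$, while $p\,\sigma_1$ is the largest Hilbert--Schmidt norm of the Jacobian of $P$. We therefore want a map of low degree with a large image and an almost degenerate Jacobian. A spherical spin glass has exponentially many high local maxima, and the map sending a point to the nearby maximum is locally constant. It is also the value at $z=1$ of a power series in $z$ whose coefficients are polynomials in the point, and whose radius of convergence is bounded below, independently of the dimension, by a number larger than one. We truncate this series after $O(\log d)$ terms and multiply it by a scalar cutoff. Up to negligible errors, only the cutoff and the radial direction contribute to the Jacobian.

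\subsection{Context}\ \\

\noindent{\bf Tensor concentration.}
General bounds for correlated Gaussian tensors were proved by Lata\l a \cite{Lat06}, by Bandeira, Gopi, Jiang, Lucca and Rothvoss \cite{BGJLR24}, and by Aden-Ali \cite{Ade25}. Besides $\sigma_1$, they involve variances of higher-dimensional slices, which can be polynomially larger. For matrices, and for tensors with independent entries, these extra terms can be traded for logarithms. Theorem \ref{thm:main} shows that no such trade is possible uniformly in the order, even at a polynomial cost in $p$.\\

\noindent{\bf Quantum information.}
A complex symmetric tensor is an unnormalized state of $p$ bosons, and its injective norm is its largest overlap with a product state. Large $p$ is the many-particle regime. There Dartois and McKenna \cite[Theorem 4.2]{DM26} obtain a bound of order $\sqrt{d\log p}\,\sigma_0$ for ensembles with independent amplitudes. We construct ensembles that attain this order although $\sigma_1\le C\sigma_0$. In other words, after any $p-1$ particles are projected onto a product state, the $d$ remaining amplitudes together carry no more variance than a bounded number of the largest single amplitudes.\\

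\noindent{\bf Spin glasses and polynomial approximation.}
The construction draws on several known ideas. That the pure spherical model has exponentially many nondegenerate maxima near its ground state goes back to \cite{ABC13,Sub17}. Its resemblance to the random energy model at large degree goes back to \cite{Der81}. We need a version of this picture that is uniform over all high points, and we prove it directly. The power series is that of classical Lagrange inversion, and the cutoff is a standard binomial amplifier. Polynomials that are almost constant near a discrete set appear in Sherstov's work \cite{She13}, for the Boolean cube and coordinatewise noise. Finally, our map can be viewed as an obstruction to dimension-free forms of the quantitative Sard theorem \cite{Yom83}, in the tradition of Kupka's example \cite{Kup65}.

\subsection*{Organization of the paper}

Section \ref{sec:deterministic} contains the deterministic rounding theorem. Section \ref{sec:spinglass} shows that a spin glass satisfies its hypothesis. Sections \ref{sec:symmetric} and \ref{sec:asymmetric} treat symmetric and asymmetric tensors, and together prove Theorem \ref{thm:main}. Section \ref{sec:algorithms} concerns algorithms. Appendix \ref{app:comparison} relates the results to known upper bounds.

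\subsection*{Notations}

The letters $c,C$ denote positive universal constants that may change from line to line. No attempt is made to optimize them. We write $\bS$ for the real unit sphere, $\|\cdot\|$ for the Euclidean or Hermitian norm of a vector or tensor, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm of a linear map. For linear maps, $\|\cdot\|$ is the operator norm. The product $u\cdot v=\sum_iu_iv_i$ is bilinear, also on $\C^d$, and $\langle u,v\rangle=\bar u\cdot v$.

We use the following classical facts.
\begin{itemize}
\item \emph{Banach's theorem} \cite{Ban38}. A symmetric multilinear map $A$ from a real or complex Euclidean space to a normed space satisfies $\max\|A(x_1,\ldots,x_k)\|=\max\|A(x,\ldots,x)\|$, with both maxima over unit vectors.
\item \emph{Bernstein's inequalities} \cite{Zyg02}. If a trigonometric polynomial $F$ of degree at most $k$ satisfies $\|F\|\le1$ on $\R$, then $\|F'(t)\|\le k$ and $\|F(it)\|\le e^{k|t|}$ for real $t$. Here and in Banach's theorem, the vector-valued case follows from the scalar case by applying linear functionals.
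\item \emph{Gaussian concentration} \cite{BLM13}. A $1$-Lipschitz function $Z$ of a standard Gaussian vector satisfies $\P(\pm(Z-\E Z)>t)\le e^{-t^2/2}$. For $n$ such functions, $\E\max_iZ_i\le\max_i\E Z_i+\sqrt{2\log n}$.
\item \emph{Gaussian comparison} \cite{Ver18}. The expected supremum of a centered Gaussian process is monotone in the variances of its increments (Sudakov--Fernique). In particular, if $a_1,\ldots,a_n$ are real vectors at mutual distance at least $1/2$, then $\E\max_ig\cdot a_i\ge c\sqrt{\log n}$ (Sudakov).
\end{itemize}

\section{Deterministic rounding theorem}\label{sec:deterministic}

Let $s\ge2$ be even and let $H$ be a real homogeneous polynomial of degree $s$ in $d$ variables. We examine $H$ at the scale $s^{-1/2}$. For $x\in\R^d$ and $v\in\C^d$, set
\[
y_x(v):=x+\frac{v-(x\cdot v)x}{\sqrt s},\qquad f_x(v):=H(y_x(v)),\qquad
\omega_H(x):=\max_{v\in\C^d,\ \|v\|\le1}|f_x(v)-H(x)| .
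\]
For $x\in\bS$, the vector $y_x(v)-x$ is orthogonal to $x$ and has norm at most $\|v\|/\sqrt s$.

\begin{definition}
The form $H$ is \emph{admissible} if $H(x)^2+\frac12\omega_H(x)^2\le1$ for all $x\in\bS$. With $\epsilon:=10^{-6}$, we put
\[
U:=\{x\in\bS:H(x)>1-\epsilon\},\qquad V:=\{x\in\bS:H(x)\ge1-\epsilon/2\}.
\]
\end{definition}

This section is devoted to the following result.

\begin{theorem}\label{thm:rounding}
There is a universal integer $C_0$ with the following property. Let $H$ be admissible of degree $s$, let $J\ge\log d$ and $p\ge C_0sJ$ be integers, and let $\ell\in\{s,s+1\}$ have the parity of $p$. Then there is a homogeneous polynomial map $P:\R^d\to(\R^d)^{\otimes\ell}$ of degree $p$ such that:
\begin{enumerate}
\item[a.] $\|P(x)\|\le1+10^{-J}$ for all $x\in\bS$;
\item[b.] $\|DP(x)\|_{\HS}\le5p$ for all $x\in\bS$;
\item[c.] for each $x\in V$ there is a unit tensor $R(x)$ with
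\[
\|P(x)-R(x)\|\le10^{-J},\qquad\|R(x)-x^{\otimes\ell}\|\le2/9 .
\]
\end{enumerate}
\end{theorem}

Throughout the proof, $\partial$ denotes the derivative at $\theta=0$ along a great circle $x\cos\theta+w\sin\theta$, where $x,w\in\bS$ are orthogonal. By Bernstein's inequality, every polynomial map $F$ of degree at most $k$ satisfies
\begin{equation}\label{eq:bernstein}
\|\partial F\|\le k\max_{\bS}\|F\| .
\end{equation}

\subsection{Proof of Theorem \ref{thm:rounding}: The fixed-point equation}

Define
\[
\Psi_x(v):=(1-f_x(v))\,v+\Big(1+\frac{v\cdot v}{s}\Big)\nabla f_x(v),\qquad
Q_x(v):=\Big(1+\frac{v\cdot v}{s}\Big)^{-\ell/2}y_x(v)^{\otimes\ell}.
\]
Here $\nabla$ is the vector of partial derivatives in $v$, and $Q_x$ is defined for $\|v\|\le1$ with the principal branch. For $x\in\bS$ let
\[
\kappa(x):=\max_{\|v\|\le1}|f_x(v)-1|\le1-H(x)+\omega_H(x).
\]
Admissibility gives $|H|+\omega_H\le\sqrt3$ on $\bS$ and $\omega_H^2\le4\epsilon$ on $U$. Hence
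\begin{equation}\label{eq:kappa}
\kappa\le1+\sqrt3<3\quad\text{on }\bS,\qquad\kappa\le\epsilon+2\sqrt\epsilon<\tfrac1{480}\quad\text{on }U.
\end{equation}

For $\|v\|\le3/4$, Cauchy's estimate on complex lines gives $\|\nabla f_x(v)\|\le4\kappa(x)$. Therefore $\|\Psi_x(v)\|\le(\frac34+4\cdot\frac{41}{32})\kappa(x)\le6\kappa(x)$. Applying Cauchy's estimate again, we get
\begin{equation}\label{eq:Psi}
\|\Psi_x(v)\|\le6\kappa(x),\qquad\|D_v\Psi_x(v)\|\le24\kappa(x)\qquad(\|v\|\le1/2).
\end{equation}
For $\|v\|\le1/2$ we also have $\|Q_x(v)\|\le\big(\frac{1+1/(4s)}{1-1/(4s)}\big)^{\ell/2}\le e^{3/7}$, because $\ell\le3s/2$. Thus
\begin{equation}\label{eq:Q}
\|Q_x(v)\|\le2\quad(\|v\|\le1/2),\qquad\|D_vQ_x(v)\|\le6\quad(\|v\|\le1/8).
\end{equation}

Let $z\in\C$ satisfy $48\kappa(x)|z|<1$. By \eqref{eq:Psi}, the map $z\Psi_x$ is $\frac12$-Lipschitz on the closed ball of radius $1/2$ in $\C^d$, and sends it into the ball of radius $1/8$. So the equation
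\begin{equation}\label{eq:fixed}
v=z\,\Psi_x(v)
\end{equation}
has exactly one solution $v_x(z)$ with $\|v\|\le1/2$, and $\|v_x(z)\|\le1/8$. Since $I-zD_v\Psi_x$ is invertible there, the implicit function theorem shows that $v_x(z)$ is holomorphic in $z$ and jointly smooth in $(x,z)$. By \eqref{eq:kappa}, this applies to $|z|\le1/144$ for all $x\in\bS$, and to $|z|\le10$ for $x\in U$.

\begin{lemma}\label{lem:constant}
For $x\in U$, the tensor $R(x):=Q_x(v_x(1))$ is real and has norm one. The map $R$ is locally constant on $U$.
\end{lemma}

\begin{proof}
The map $\Psi_x$ preserves the real subspace $x^\perp\subset\R^d$. Since $v_x(1)$ is the limit of its iterates started at $0$, we have $v_x(1)\in x^\perp$. On $x^\perp$, the map
\[
v\longmapsto\xi_x(v):=(1+v\cdot v/s)^{-1/2}\,y_x(v)
\]
is a diffeomorphism onto the open hemisphere centered at $x$, and $Q_x(v)=\xi_x(v)^{\otimes\ell}$. This proves the first claim.

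In this chart, $H(\xi_x(v))=(1+v\cdot v/s)^{-s/2}f_x(v)$, whose gradient is
\[
(1+v\cdot v/s)^{-s/2-1}\big(\Psi_x(v)-v\big).
\]
So the fixed points of $\Psi_x$ in $x^\perp$ are exactly the coordinates of the critical points of $H|_{\bS}$ in the hemisphere. In particular, $\xi:=\xi_x(v_x(1))$ is a critical point. For $x'\in U$ close to $x$, the coordinate of $\xi$ in the chart at $x'$ is $v'=\sqrt s\,(\xi/(\xi\cdot x')-x')$. It is a fixed point of $\Psi_{x'}$, and $\|v'\|<1/2$ by continuity. Uniqueness gives $v'=v_{x'}(1)$, so $R(x')=\xi^{\otimes\ell}=R(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rounding}: The series expansion}

We now expand the solution of \eqref{eq:fixed} in powers of $z$.

\begin{lemma}\label{lem:series}
There are real polynomial maps $A_j:\R^d\to(\R^d)^{\otimes\ell}$ such that
\[
Q_x(v_x(z))=\sum_{j\ge0}z^jA_j(x)\qquad(x\in\bS,\ 48\kappa(x)|z|<1).
\]
They satisfy $A_0(x)=x^{\otimes\ell}$, $\deg A_j\le2\ell+2sj$ and $A_j(-x)=(-1)^\ell A_j(x)$. Moreover,
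\begin{align}
\|A_j\|&\le2\cdot144^{j}&&\text{on }\bS,\label{eq:Aglobal}\\
\|A_j\|&\le2\cdot10^{-j},\qquad\|\partial A_j\|\le5000\,s\,10^{-j}&&\text{on }U.\label{eq:Alocal}
\end{align}
\end{lemma}

\begin{proof}
The map $\Psi_x(v)$ is a real polynomial in $(x,v)$, of degree at most $2s$ in $x$. Equation \eqref{eq:fixed} has a unique formal solution $\sum_{j\ge1}z^ju_j(x)$. Indeed, comparing coefficients expresses each coordinate of $u_j$ as a sum of products. Each product consists of one coefficient of $\Psi_x$ and of coordinates of $u_{j_1},\ldots,u_{j_m}$, with $j_1+\cdots+j_m=j-1$. By induction, $u_j$ is a real polynomial of degree at most $2sj$. For $x\in\bS$, this formal solution is the Taylor series of $v_x(z)$.

The Taylor coefficients of $Q_x$ at $v=0$ are real polynomials in $x$ of degree at most $2\ell$. Composing the two series defines $A_j$ and gives the degree bound. Since $y_{-x}(-v)=-y_x(v)$ and $s$ is even, we have $\Psi_{-x}(-v)=-\Psi_x(v)$ and $Q_{-x}(-v)=(-1)^\ell Q_x(v)$. Hence the $u_j$ are odd, and the $A_j$ have the stated parity.

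The bounds on $\|A_j\|$ follow from \eqref{eq:Q} and Cauchy's formula on the circles $|z|=1/144$ and $|z|=10$.

For the derivative, first hold $v$ fixed, with $\|v\|\le1/2$. As functions of $x\in\bS$, the polynomials $\Psi_x(v)$ and $Q_x(v)$ are bounded by $18$ and $2$, and have degrees at most $2s$ and $3s$. By \eqref{eq:bernstein}, $\|(\partial\Psi_x)(v)\|\le36s$ and $\|(\partial Q_x)(v)\|\le6s$. Now let $x\in U$ and $|z|=10$. Differentiating \eqref{eq:fixed} gives
\[
\|\partial v_x(z)\|\le360s+\tfrac12\|\partial v_x(z)\| ,
\]
so $\|\partial v_x(z)\|\le720s$. By the chain rule and \eqref{eq:Q},
\[
\big\|\partial\big[Q_x(v_x(z))\big]\big\|\le6s+6\cdot720s\le5000s .
\]
Differentiating Cauchy's formula for $A_j$ under the integral sign completes the proof.
\end{proof}

Let $N:=\sum_{j=0}^JA_j$, a polynomial of degree at most $5sJ$. On $U$ we have $R=\sum_{j\ge0}A_j$, and by \eqref{eq:Alocal} this series can be differentiated term by term. Lemma \ref{lem:constant} says that $\partial R=0$, so $\partial N=-\sum_{j>J}\partial A_j$. Summing geometric series, we find
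\begin{equation}\label{eq:Nlocal}
\|R(x)-x^{\otimes\ell}\|\le\tfrac29,\qquad\|N-R\|\le\tfrac29\,10^{-J},\qquad\|\partial N\|\le600\,s\,10^{-J}\qquad\text{on }U .
\end{equation}
On the whole sphere, \eqref{eq:Aglobal} and \eqref{eq:bernstein} give
\begin{equation}\label{eq:Nglobal}
\|N\|\le3\cdot144^J,\qquad\|\partial N\|\le15\,sJ\,144^J .
\end{equation}

\subsection{Proof of Theorem \ref{thm:rounding}: The cutoff}

It remains to suppress $N$ outside $U$. Let $M:=256\,\epsilon^{-2}J$, and for $t\in[-1,1]$ define
\[
\psi(t):=\P\Big(\mathrm{Bin}\big(M,\tfrac{1+t}2\big)\ge\big(1-\tfrac{3\epsilon}8\big)M\Big).
\]
This is a polynomial in $t$ of degree at most $M$. If $t\le1-\epsilon$, the success probability is at least $\epsilon/8$ below the threshold. If $t\ge1-\epsilon/2$, it is at least $\epsilon/8$ above it. Hoeffding's inequality bounds the probability of such a deviation by $e^{-M\epsilon^2/32}=e^{-8J}\le2880^{-J}$. Hence the even polynomial $\chi:=\psi\circ H$ satisfies
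\begin{equation}\label{eq:chi}
0\le\chi\le1\ \text{ on }\bS,\qquad\chi\le2880^{-J}\ \text{ on }\bS\setminus U,\qquad\chi\ge1-2880^{-J}\ \text{ on }V .
\end{equation}
By \eqref{eq:bernstein}, $|\partial\chi|\le Ms$.

Set $C_0:=512\,\epsilon^{-2}+5$. The polynomial $\chi^2N$ has degree at most $2Ms+5sJ=C_0sJ\le p$, and all its homogeneous components have the parity of $p$. Multiply its component of degree $k$ by $(x\cdot x)^{(p-k)/2}$ and sum over $k$. The result is a homogeneous polynomial map $P$ of degree $p$ that equals $\chi^2N$ on $\bS$.

Claim a follows from \eqref{eq:Nlocal} on $U$, and from \eqref{eq:Nglobal} and \eqref{eq:chi} outside $U$. On $V$,
\[
\|P-R\|\le(1-\chi^2)+\|N-R\|\le2\cdot2880^{-J}+\tfrac29\,10^{-J}\le10^{-J},
\]
which together with \eqref{eq:Nlocal} proves claim c.

For claim b, we write $DP(x)$ as a sum of three linear maps. The radial derivative is $pP(x)$, which contributes at most $2p$ to the Hilbert--Schmidt norm. In a tangent direction $w$,
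\[
\partial P=2\chi\,(\partial\chi)\,N+\chi^2\,\partial N .
\]
As a linear function of $w$, the first term has \emph{rank at most one}, so its Hilbert--Schmidt norm equals its operator norm. By \eqref{eq:Nlocal}, \eqref{eq:Nglobal} and \eqref{eq:chi}, $\chi\|N\|\le2$ on all of $\bS$. This term therefore contributes at most $4Ms\le2p$.

The second term contributes at most $\sqrt d$ times its operator norm. Since $\sqrt d\le10^J$, this is at most $600s$ on $U$ by \eqref{eq:Nlocal}, and at most $15sJ$ outside $U$ by \eqref{eq:Nglobal} and \eqref{eq:chi}. Both numbers are at most $p$. Adding the three contributions gives $\|DP(x)\|_{\HS}\le5p$. \qed

\begin{remark}
One could try to approximate $v_x(1)$ by iterating $\Psi_x$. This also converges geometrically, but the degree then grows exponentially with the number of steps, and accuracy $d^{-1/2}$ costs a degree polynomial in $d$. In the expansion in $z$ the degree grows only linearly. This is what makes logarithmic order possible.
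\end{remark}

\section{Application: Spherical spin glasses}\label{sec:spinglass}

Theorem \ref{thm:rounding} is useful when $V$ is large. A rescaled spin glass Hamiltonian of high degree provides such a form.

\begin{theorem}\label{thm:landscape}
There are a universal even integer $s_0$ and a universal $c_0>0$ with the following property. For all $d\ge2$ and all even $s\ge s_0$, there exist an admissible form $H$ of degree $s$ and a finite set $\mathcal X\subset V$ such that
\[
\log|\mathcal X|\ge c_0\,d\log s,\qquad|x\cdot x'|^s\le\tfrac1{20}\quad\text{for distinct }x,x'\in\mathcal X .
\]
\end{theorem}

Let $G\in(\R^d)^{\otimes s}$ have i.i.d.\ standard Gaussian entries, and let $H_0(y):=G\cdot y^{\otimes s}$. The next lemma says that including the local oscillation $\omega_{H_0}$ does not change the leading order of the maximum.

\begin{lemma}\label{lem:joint}
The random variable $Z:=\max_{x\in\bS}\big(H_0(x)^2+\frac12\omega_{H_0}(x)^2\big)^{1/2}$ is a $1$-Lipschitz function of $G$, and
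\[
\E Z\le\sqrt{(d-1)\log s}+C\sqrt d .
\]
\end{lemma}

\begin{proof}
We have $Z=\max G\cdot\tau$, where
\[
\tau=\tau(x,v,\alpha,\beta):=\alpha\,x^{\otimes s}+\tfrac1{\sqrt2}\operatorname{Re}\big[\beta\,(y_x(v)^{\otimes s}-x^{\otimes s})\big]
\]
and the maximum is over $x\in\bS$, $\|v\|\le1$, and $(\alpha,\beta)\in\R\times\C$ with $\alpha^2+|\beta|^2\le1$. Write $y=y_x(v)$. Since $x\cdot y=1$, the tensor $y^{\otimes s}-x^{\otimes s}$ is orthogonal to $x^{\otimes s}$, and its squared norm is $\|y\|^{2s}-1\le e-1<2$. Thus $\|\tau\|\le1$. It follows that $Z$, and the maximum of $G\cdot\tau$ over any subset of the parameters, is $1$-Lipschitz in $G$.

Next we bound the variation of $\tau$. Along a curve of parameters,
\[
\Big\|\frac{\mathrm d}{\mathrm dt}y^{\otimes s}\Big\|^2
=s\|y\|^{2s-2}\|\dot y\|^2+s(s-1)\|y\|^{2s-4}|\langle y,\dot y\rangle|^2
\le e\,\big(s\|\dot y\|^2+s^2|\langle y,\dot y\rangle|^2\big),
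\]
and $|\langle y,\dot y\rangle|\le|x\cdot\dot y|+\|\dot y\|/\sqrt s$. If $x$ moves with unit velocity $w\perp x$, then
\[
\dot y=w-\frac{(w\cdot v)x+(x\cdot v)w}{\sqrt s}.
\]
In this case $\|\dot y\|\le2$ and $|x\cdot\dot y|\le s^{-1/2}$, so $y^{\otimes s}$ moves with speed at most $6\sqrt s$. If instead $v$ moves with unit speed, then $\|\dot y\|\le s^{-1/2}$ and $x\cdot\dot y=0$, so $y^{\otimes s}$ moves with speed at most $3$. Since $x=y_x(0)$, we conclude that $\tau$ is a $C$-Lipschitz function of $(\sqrt s\,x,v,\alpha,\beta)\in\R^{3d+3}$.

When $x$ is restricted to a cap $\|x-x_0\|\le s^{-1/2}$, these parameters lie in a ball of radius $\sqrt3$. Comparing with a linear process on that ball by Sudakov--Fernique, we see that the expected maximum over one cap is at most $C\sqrt d$.

Finally, a maximal $r$-separated subset of $\bS$, for $r\le1$, has cardinality at most
\[
\frac{(1+r/2)^d-(1-r/2)^d}{(r/2)^d}\le2d\,(1+2/r)^{d-1}.
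\]
So the sphere is covered by $n\le2d(3\sqrt s)^{d-1}$ caps of radius $s^{-1/2}$. Gaussian concentration gives $\E Z\le C\sqrt d+\sqrt{2\log n}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:landscape}]
Put $\delta:=\epsilon/20$ and $\Lambda:=\sqrt{(d-1)\log s}$. Below, ``for large $s$'' refers to a threshold that does not depend on $d$. Since $d\le2(d-1)$, Lemma \ref{lem:joint} gives $\E Z+3\le(1+\delta)\Lambda$ for large $s$. Hence
\begin{equation}\label{eq:Zprob}
\P\big(Z>(1+\delta)\Lambda\big)\le e^{-9/2}<0.02 .
\end{equation}

Let $\rho:=\sqrt{2\log(1/\delta)/s}$. By comparing volumes, the ball of radius $1/2$ in $\R^{d-1}$ contains a $\rho$-separated set of at least $(2\rho)^{-(d-1)}$ points. Lift these points to the sphere by $u\mapsto(u,\sqrt{1-\|u\|^2})$. Distinct lifted points satisfy $0\le x\cdot x'\le1-\rho^2/2$, and so $(x\cdot x')^s\le\delta$. Set
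\[
m:=\lceil e^{\delta\Lambda^2/4}\rceil,\qquad n:=\lceil e^{(1-\delta)\Lambda^2/2}\rceil .
\]
For large $s$ we have $mn\le4s^{(1/2-\delta/4)(d-1)}\le(2\rho)^{-(d-1)}$. We may therefore choose $m$ disjoint groups of $n$ lifted points.

Within a group, $\E(H_0(x)-H_0(x'))^2\ge2(1-\delta)$. The expected maximum of $n$ independent standard Gaussians is $(1-o(1))\sqrt{2\log n}$, and $n\to\infty$ as $s\to\infty$, uniformly in $d$. By Sudakov--Fernique, for large $s$ the expected maximum of $H_0$ over a group is at least
\[
(1-o(1))(1-\delta)\Lambda\ge(1-2\delta)\Lambda+3 .
\]
Call a group bad if the maximum of $H_0$ over it is less than $(1-2\delta)\Lambda$. By concentration, each group is bad with probability less than $0.02$. By Markov's inequality, the probability that more than half of the groups are bad is at most $0.04$.

In view of \eqref{eq:Zprob}, there is a realization of $G$ for which $Z\le(1+\delta)\Lambda$ and at most half of the groups are bad. For this realization, $H:=H_0/((1+\delta)\Lambda)$ is admissible. Let $\mathcal X$ consist of one maximizer from each group that is not bad. On $\mathcal X$ we have $H\ge1-3\delta\ge1-\epsilon/2$. Also, $\log|\mathcal X|\ge\delta\Lambda^2/4-\log2\ge\frac{\delta}{16}\,d\log s$ for large $s$.
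\end{proof}

The two theorems combine into the statement that we use from now on.

\begin{corollary}\label{cor:map}
Let $d\ge2$, let $s\ge s_0$ be even, and let $J\ge\log d$ and $p\ge C_0sJ$ be integers. There exist a homogeneous polynomial map $P$ of degree $p$ from $\R^d$ to a Euclidean space, a finite set $\mathcal X\subset\bS$ with $\log|\mathcal X|\ge c_0d\log s$, and unit vectors $(R(x))_{x\in\mathcal X}$, such that
\[
\max_{\bS}\|P\|\le1+10^{-J},\qquad\max_{\bS}\|DP\|_{\HS}\le5p,
\]
and, for distinct $x,x'\in\mathcal X$,
\[
\|P(x)-R(x)\|\le10^{-J},\qquad|R(x)\cdot R(x')|\le\tfrac12 .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:rounding} to the form given by Theorem \ref{thm:landscape}. The last inequality holds because $|R(x)\cdot R(x')|\le|x\cdot x'|^\ell+\frac49\le\frac1{20}+\frac49$.
\end{proof}

\section{Application: Symmetric tensors}\label{sec:symmetric}

Set $a_\R:=1$ and $a_\C:=2$.

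\begin{theorem}\label{thm:symmetric}
There are universal constants $c,C,C_1>0$ such that the following hold for $\K\in\{\R,\C\}$ and $d,p\ge2$.
\begin{itemize}
\item Every symmetric Gaussian tensor $T\in(\K^d)^{\otimes p}$ satisfies
\begin{equation}\label{eq:symupper}
\E\inj T\le C\sqrt{d\log p}\ \sigma_0(T).
\end{equation}
\item If $p\ge C_1(\log d)^{a_\K}$, there is a symmetric Gaussian tensor $T\in(\K^d)^{\otimes p}$ with
\begin{equation}\label{eq:symlower}
\sigma_1(T)\le10,\qquad\E\inj T\ge c\sqrt{d\,\log\frac{p}{(\log d)^{a_\K}}}\ge c\sqrt d .
\end{equation}
\end{itemize}
\end{theorem}

The proof uses two lemmas. The first turns polynomial maps into Gaussian tensors.

\begin{lemma}\label{lem:dictionary}
Let $P:\K^d\to\K^n$ be a homogeneous polynomial map of degree $p$, and let $g$ be a standard Gaussian vector in $\K^n$. Let $T$ be the symmetric Gaussian tensor determined by $T(x,\ldots,x)=g\cdot P(x)$. Then
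\[
\sigma_0(T)=\max_{\|x\|=1}\|P(x)\|,\qquad\sigma_1(T)=\frac1p\max_{\|x\|=1}\|DP(x)\|_{\HS}.
\]
\end{lemma}

\begin{proof}
Let $A$ be the symmetric $p$-linear map with $A(x,\ldots,x)=P(x)$, so that $T=g\cdot A$. Then
\[
\E|T(x_1,\ldots,x_p)|^2=\|A(x_1,\ldots,x_p)\|^2,\qquad
\E\|T(x_1,\ldots,x_{p-1},\cdot)\|^2=\|A(x_1,\ldots,x_{p-1},\cdot)\|_{\HS}^2 .
\]
Both right-hand sides are squared norms of symmetric multilinear maps. By Banach's theorem, their maxima are attained with all the $x_j$ equal. It remains to note that $A(x,\ldots,x,\cdot)=DP(x)/p$.
\end{proof}

The second lemma passes from the real sphere to the complex sphere.

\begin{lemma}\label{lem:complex}
Let $F$ be a homogeneous polynomial map of degree $k\ge1$ from $\C^d$ to a complex normed space, with $\|F\|\le1$ on $\bS$. If $m\ge k^2$, then $|z\cdot z|^m\|F(z)\|\le2$ for all unit vectors $z\in\C^d$.
\end{lemma}

\begin{proof}
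After multiplying $z$ by a phase, we may assume that $z\cdot z\ge0$. Then $z=ax+ibw$, with $x,w\in\bS$ orthogonal, $a\ge b\ge0$ and $a^2+b^2=1$. If $a=b$, then $z\cdot z=0$ and there is nothing to prove. Otherwise $z=\lambda(x\cos(it)+w\sin(it))$, where $\lambda=\sqrt{a^2-b^2}$, $t\ge0$ and $\lambda e^t=a+b$. The second Bernstein inequality gives $\|F(z)\|\le(a+b)^k\le e^{kb}$. Since $z\cdot z=1-2b^2$,
\[
|z\cdot z|^m\|F(z)\|\le e^{kb-2mb^2}\le e^{k^2/(8m)}\le2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]\ \\

\noindent{\it I. Upper bound.} Both arguments here are known.

\noindent{\it Real case:} The sphere has a $\frac1{2p}$-net with at most $(1+4p)^d$ points. By Banach's theorem and a telescoping sum, $\inj T$ is at most twice the maximum of $|T(x,\ldots,x)|$ over the net. This gives \eqref{eq:symupper}.

\noindent{\it Complex case:} By \cite[Theorem 2.1c]{DM26}, every complex symmetric tensor satisfies
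\[
\inj T^{2k}\le\binom{d+pk-1}{pk}\,\E_u|T(u,\ldots,u)|^{2k}
\]
for all $k\ge1$, where $u$ is uniform on the complex unit sphere. For fixed $u$, the Gaussian moment is at most $k!\,\sigma_0^{2k}$. Take $k=d\lceil\log p\rceil$. The binomial coefficient is then at most $(e(1+pk/d))^d\le e^{Ck}$, and \eqref{eq:symupper} follows.\\

\noindent{\it II. Lower bound.}

\noindent{\it Real case:} Let $J=\lceil\log d\rceil$, and let $s$ be the largest even integer with $C_0sJ\le p$. If $p/\log d$ exceeds a sufficiently large constant, then $s\ge s_0$ and $s\ge\sqrt{p/\log d}$. Take $P$ and $\mathcal X$ from Corollary \ref{cor:map}, and $T$ from Lemma \ref{lem:dictionary}. Then $\sigma_1(T)\le5$. The vectors $R(x)$, $x\in\mathcal X$, are at mutual distance at least $1$, so the vectors $P(x)$ are at mutual distance at least $4/5$. By Sudakov's inequality,
\[
\E\inj T\ge\E\max_{x\in\mathcal X}g\cdot P(x)\ge c\sqrt{d\log s},
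\]
which proves \eqref{eq:symlower}.

\noindent{\it Complex case:} Let $q$ be the largest integer that has the parity of $p$ and satisfies $q\le\sqrt p/2$. Put $m:=(p-q)/2$. If $C_1$ is large enough, then $m-1\ge q^2$ and $q\ge\sqrt p/4$, and the real case applies in degree $q$. Let $P$ be the resulting map, extended to complex arguments, and define
\[
\widetilde P(z):=(z\cdot z)^mP(z),\qquad z\in\C^d .
\]
This map is homogeneous of degree $p$, and
\[
D\widetilde P(z)=(z\cdot z)^mDP(z)+2m\,(z\cdot z)^{m-1}P(z)\,z^{\mathsf T}.
\]
Apply Lemma \ref{lem:complex} to $P/2$, and to $DP/(5q)$ with the Hilbert--Schmidt norm. For unit vectors $z\in\C^d$ we obtain $\|D\widetilde P(z)\|_{\HS}\le10q+8m\le10p$. By Lemma \ref{lem:dictionary}, the complex Gaussian tensor $T$ associated with $\widetilde P$ has $\sigma_1(T)\le10$. On $\mathcal X$, the map $\widetilde P$ coincides with the real map $P$. Hence
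\[
\E\inj T\ge\E\max_{x\in\mathcal X}(\operatorname{Re}g)\cdot P(x)\ge c\sqrt{d\log(q/\log d)} .
\]
Since $q\ge\sqrt p/4$, this proves \eqref{eq:symlower} when $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts a and b]
If $p\ge C(\log d)^3$ with $C\ge1$, then $p/(\log d)^{a_\K}\ge p^{1/3}$. So part b follows from Theorem \ref{thm:symmetric} and $\sigma_0\le\sigma_1$.

For part a, let $d':=\min(d,\lfloor e^{p/C_1}\rfloor)$. If $d'\ge2$, apply Theorem \ref{thm:symmetric} in dimension $d'$ and pad the tensor with zeros. This gives $K^{\sym}_\R(p,d)\ge c\sqrt{d'}$. If $d'<2$, then $p$ is bounded, and the tensor $g\,e_1^{\otimes p}$ suffices.
\end{proof}

\begin{remark}
Suppose that $\E\inj T\le\Gamma(p)(\log d)^{\gamma(p)}\sigma_1(T)$ for all real Gaussian tensors of order $p$, in all dimensions. Taking $d=\lfloor e^p\rfloor$ in Theorem \ref{thm:main}a shows that, for $\gamma(p)\ge0$,
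\[
\Gamma(p)\,p^{\gamma(p)}\ge ce^{cp}.
\]
Thus either the constant is exponential in the order, or the power of the logarithm is at least of order $p/\log p$.
\end{remark}

\begin{remark}
The lower bounds also hold for series with random signs. Replace each $g_k$ by a normalized sum of many independent signs. This leaves $\sigma_1$ unchanged, and the expected norm converges to the Gaussian one by the central limit theorem.
\end{remark}

\section{Application: Asymmetric tensors}\label{sec:asymmetric}

Without symmetry, the construction can be repeated on disjoint groups of tensor factors.

\begin{theorem}\label{thm:asymmetric}
Every real Gaussian tensor $T\in(\R^d)^{\otimes p}$ satisfies $\E\inj T\le C\sqrt{dp\log p}\,\sigma_0(T)$. If $p\ge C\log d$, there is one with
\[
\sigma_1(T)\le6,\qquad\E\inj T\ge c\sqrt{\frac{dp}{\log(dp)}} .
\]
\end{theorem}

This proves part c of Theorem \ref{thm:main}.

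\begin{proof}
The upper bound follows as before, from the product of $p$ nets of mesh $\frac1{2p}$.

For the lower bound, put $J:=\lceil\log(dp)\rceil$, $q:=C_0s_0J$ and $B:=\lfloor p/q\rfloor$. If $p\ge C\log d$ with $C$ large, then $B\ge1$, so $B\ge p/(2q)$. Moreover $10^{-J}\le(dp)^{-2}$, so $(1+10^{-J})^B\le1.1$. Take $P$, $\mathcal X$ and $R$ from Corollary \ref{cor:map}, with $s=s_0$ and degree $q$. Let $A$ be the symmetric $q$-linear map associated with $P$. Define
\[
T(x_1,\ldots,x_p):=\Big(g\cdot\bigotimes_{b=1}^BA(x_{(b-1)q+1},\ldots,x_{bq})\Big)\prod_{j>Bq}(e_1\cdot x_j),
\]
where $g$ is a standard Gaussian vector in the $B$-th tensor power of the target space of $P$.

Leave one argument open and fill the others with unit vectors. By Lemma \ref{lem:dictionary}, a block containing the open argument contributes a factor at most $5$ to the Hilbert--Schmidt norm, and every other block contributes at most $1+10^{-J}$. Each of the last $p-Bq$ arguments contributes at most $1$, whether it is open or not. Thus $\sigma_1(T)\le6$.

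For $(x_1,\ldots,x_B)\in\mathcal X^B$, the unit vectors $\bigotimes_bR(x_b)$ have pairwise inner products at most $1/2$. Furthermore,
\[
\Big\|\bigotimes_bP(x_b)-\bigotimes_bR(x_b)\Big\|\le(1+10^{-J})^B-1\le0.1 .
\]
So the vectors $\bigotimes_bP(x_b)$ are at mutual distance at least $4/5$. Sudakov's inequality gives $\E\inj T\ge c\sqrt{B\log|\mathcal X|}\ge c\sqrt{Bd}$.
\end{proof}

In the remark following \cite[Theorem 2]{Lat06}, Lata\l a conjectured a bound in which the variances of intermediate slices do not appear. In the present notation, his conjecture implies that for each $p$ there is a constant $L(p)$ such that, in every dimension, every real Gaussian tensor of order $p$ satisfies
\begin{equation}\label{eq:latala}
\E\inj T\le L(p)\Big(p\,\sigma_1(T)+\sigma_0(T)^{1-1/p}\big(\E\|T\|^2\big)^{1/(2p)}\Big).
\end{equation}
Here $\|T\|$ is the Frobenius norm, and his parameter $d$ is our $p+1$.

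\begin{corollary}\label{cor:latala}
If \eqref{eq:latala} holds, then $L(p)\ge ce^{cp}$.
\end{corollary}

\begin{proof}
For bounded $p$, use $g\,e_1^{\otimes p}$. For large $p$, let $q:=\lfloor p/2\rfloor$ and $d:=\lfloor e^{q/C_1}\rfloor$. Let $S$ be the real tensor of order $q$ given by Theorem \ref{thm:symmetric}, and put $T:=S\otimes e_1^{\otimes(p-q)}$. Then $\E\inj T\ge c\sqrt d$ and $\sigma_0(T)\le\sigma_1(T)\le10$. Since $T$ has at most $d^q$ nonzero entries, $\E\|T\|^2\le100\,d^q$. Hence \eqref{eq:latala} gives $c\sqrt d\le10\,L(p)\,(p+d^{1/4})$, and the claim follows from the choice of $d$.
\end{proof}

\section{Application: Low-degree algorithms}\label{sec:algorithms}

Although $\sigma_1$ does not control the injective norm, it does control the value found by a low-degree polynomial algorithm. Such algorithms were studied for spin glasses in \cite{GJW24}.

\begin{proposition}\label{prop:algorithms}
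Let $T=\sum_{k=1}^ng_kT_k$ be a real Gaussian tensor of order $p$. Let $F_1,\ldots,F_p:\R^n\to\R^d$ be polynomial maps of degree at most $\Delta$ with $\E\|F_j(g)\|^2\le1$, and put $X_j:=F_j(g)/\max(1,\|F_j(g)\|)$. Then
\[
\big|\E\,T(X_1,\ldots,X_p)\big|\le p\sqrt\Delta\ \sigma_1(T).
\]
\end{proposition}

\begin{proof}
Each $X_j$ is a bounded, locally Lipschitz function of $g$. Since the projection onto the unit ball is $1$-Lipschitz, $\|\partial_{g_k}X_j\|\le\|\partial_{g_k}F_j\|$ almost everywhere. Gaussian integration by parts gives
\[
\E\,T(X_1,\ldots,X_p)=\sum_{j=1}^p\E\sum_{k=1}^nT_k(X_1,\ldots,\partial_{g_k}X_j,\ldots,X_p).
\]
By Cauchy--Schwarz and the definition of $\sigma_1$, the inner sum is at most $\sigma_1(T)\,(\sum_k\|\partial_{g_k}F_j\|^2)^{1/2}$ in absolute value. The Hermite expansion gives $\E\sum_k\|\partial_{g_k}F_j\|^2\le\Delta\,\E\|F_j\|^2\le\Delta$.
\end{proof}

\begin{corollary}
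For every $d\ge2$ there is a real symmetric Gaussian tensor $T$ of order $O(\log d)$ such that all $X_1,\ldots,X_p$ as in Proposition \ref{prop:algorithms} satisfy
\[
\big|\E\,T(X_1,\ldots,X_p)\big|\le C\log d\,\sqrt{\Delta/d}\ \ \E\inj T .
\]
\end{corollary}

\begin{proof}
Combine the proposition with Theorem \ref{thm:symmetric} for $p=\lceil C_1\log d\rceil$.
\end{proof}

Algorithms of degree $d^{o(1)}$ therefore lose a factor $d^{1/2-o(1)}$, even when they are designed with full knowledge of the covariance. By contrast, for the usual pure spherical model an efficient algorithm comes within a factor $O(\sqrt{\log p})$ of the optimum as $d\to\infty$ \cite{Sub21}.

\appendix

\section{Comparison with prior bounds}\label{app:comparison}

\subsection{Moment and epsilon-net arguments.}
The deterministic inequalities of \cite{DM26} reduce the injective norm to moments of single projections. For Gaussian tensors they yield bounds in terms of $\sigma_0$, as in the proof of \eqref{eq:symupper}, and net arguments do the same. For a matrix with $\sigma_1\asymp\sigma_0$, such a bound is too large by a factor at least $c\sqrt{d/\log d}$. For symmetric tensors of order $p\ge C(\log d)^3$, Theorem \ref{thm:symmetric} shows that it is sharp up to a constant within the class $\sigma_1\asymp\sigma_0$.

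\subsection{Independent entries.}
For independent real Gaussian entries, $\sigma_0^2$ is the largest variance of an entry and $\sigma_1^2$ is the largest sum of variances along a fiber. Theorem 1.1 of \cite{Boe24} then implies
\[
\E\inj T\le\sqrt2\,p^{3/2}\sigma_1+Cp^3(\log d)^2\sigma_0 .
\]
Dai and Wang \cite{DW26} give two-sided bounds without logarithmic loss for each fixed order. Lin and Lu \cite{LL26} compare the norm of a tensor with general centered i.i.d.\ entries to its largest fiber. At order $p\asymp\log d$, the display above is $O((\log d)^5)\,\sigma_1$, whereas the tensor of Theorem \ref{thm:symmetric} has expected norm at least $c\sqrt d\,\sigma_1$. So independence cannot be dropped from Boedihardjo's theorem, whatever powers of $p$ and $\log d$ one allows.

\subsection{Volumetric and PAC-Bayesian arguments.}
A slice with $k\ge1$ open arguments has variance at most $d^{k-1}\sigma_1^2$. Inserting this into \cite[Corollary 1.3]{Ade25}, which sharpens \cite{Lat06,BGJLR24}, gives
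\[
K_\R(p,d)\le\sqrt2\,p^{3/2}\,d^{\frac12-\frac1{2p}} .
\]
The saving $d^{-1/(2p)}$ over the net bound disappears when $p$ reaches the order of $\log d$. Theorem \ref{thm:main}a shows that this is a feature of the problem, and not of those methods: from that point on, no argument can save a factor tending to zero.

\subsection{Conjectures at fixed order.}
The Euclidean type-2 conjecture \cite{BGJLR24,Luc25} asserts that for fixed $p$,
\[
\E\inj T\le\operatorname{polylog}(d)\,\Big(\sum_k\inj{T_k}^2\Big)^{1/2}.
\]
Since $\sigma_1^2\le\sum_k\inj{T_k}^2$, it would follow from a polylogarithmic bound on $K_\R(p,d)$ for fixed $p$, as it does for matrices. Our examples are not counterexamples to the type-2 conjecture: their order grows, and we do not bound $\sum_k\inj{T_k}^2$. They do show that a proof passing through $\sigma_1$, or a proof of \eqref{eq:latala}, must incur a loss that is exponential in the order.

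\end{document}
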